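\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title[Shocks with radiative transfer]{Existence and structure of shocks of arbitrary strength for the Euler equations with radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compressive shock of a polytropic gas has a stationary profile when the Euler equations are coupled to the equation of radiative transfer. The Mach number is arbitrary, the opacities may depend on frequency, density and temperature, and scattering is allowed. The problem goes back to Zel'dovich and Raizer. Earlier proofs replace the transfer equation by a diffusion approximation, which leads to a planar ODE. We instead construct normalized solutions on bounded intervals, and identify their limit through the sign of an integration constant. For grey opacities, we show that the profile is unique and crosses the speed of sound exactly once. Finally, we show that Zel'dovich's bound on the preheating temperature, which holds in the diffusion approximation, fails for strong shocks.
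\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper deals with the internal structure of stationary shocks in a radiating gas. The gas obeys the Euler equations
\begin{equation}\label{euler}
(\rho u)'=0,\qquad (\rho u^2+\rho T)'=0,\qquad
\Big(\rho u\Big(\frac{u^2}{2}+\frac{\gamma T}{\gamma-1}\Big)+q\Big)'=0,\qquad x\in\RR,
\end{equation}
and the energy flux $q$ is given by the equation of radiative transfer:
\begin{equation}\label{transfer}
\mu\,\partial_x I=\kappa\,(B_\nu(T)-I)+\sigma\,(\mathcal S I-I),\qquad q=\int_0^\infty\mean{\mu I}d\nu .
\end{equation}
Here $\gamma>1$, and $\rho,u,T$ are the density, velocity and temperature. The intensity $I(x,\mu,\nu)$ depends on the direction cosine $\mu\in(-1,1)$ and on the frequency $\nu>0$, and $\mean{\cdot}$ is the mean in $\mu$. The Planck function and the scattering operator are
\[
B_\nu(T)=\frac{15\Lambda}{\pi^4}\,\frac{\nu^3}{e^{\nu/T}-1},\qquad
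\mathcal SI(\mu)=\frac12\int_{-1}^1p(\mu,\mu')I(\mu')\,d\mu',
\]
where $\Lambda>0$, and $p\ge0$ is a symmetric Borel function with $\mathcal S1=1$. Thus $\int_0^\infty B_\nu(T)\,d\nu=\Lambda T^4$. This is the classical model of \cite[Chapter VII]{ZR}, in which the pressure and the energy density of the radiation are neglected.

The opacities $\kappa>0$ and $\sigma\ge0$ are functions of $(\nu,\rho,T)$, Borel in $\nu$ and continuous in $(\rho,T)$. Our only other assumption is
\begin{equation}\label{H}
\int_0^\infty\sup_{(\rho,T)\in A}\kappa(\nu,\rho,T)\,B_\nu(\theta)\,d\nu<\infty
\quad\text{for all $\theta>0$ and all compact $A\subset(0,\infty)^2$.}
\end{equation}
The medium is called \emph{grey} if $\kappa$ and $\sigma$ do not depend on $\nu$ and $p\equiv1$.

The study of such shocks goes back to Zel'dovich \cite{Ze} and Raizer \cite{Ra}; see also Heaslet and Baldwin \cite{HB}. The usual procedure is to take a grey medium with $\sigma=0$ and to replace \eqref{transfer} by the diffusion approximation
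\begin{equation}\label{diffusion}
-q_{\tau\tau}+3q+\Lambda (T^4)_\tau=0,
\end{equation}
where $\tau$ is the optical depth. Profiles then become orbits of a planar system, and the mathematical theory has been built on this reduction. Kawashima and Nishibata \cite{KN} treated a scalar model. Weak shocks were constructed by Lin, Coulombel and Goudon \cite{LCG}, and for general hyperbolic--elliptic systems by Lattanzio, Mascia and Serre \cite{LMS}. Large shocks for \eqref{euler}, \eqref{diffusion} were obtained by Coulombel, Goudon, Lafitte and Lin \cite{CGLL} and by Mascia \cite{Ma}. These two papers are the closest to ours. General nonlocal kernels were considered by Chmaj \cite{Ch}, for a Burgers equation.

No such reduction is available for \eqref{transfer}. Layer models \cite{Dr,MD} and computations \cite{FML} indicate that its shocks differ qualitatively from those of \eqref{diffusion}, but we know of no proof that they exist. On the kinetic side, large profiles are known for scalar models with a comparison principle \cite{Go}, while the constructions \cite{CN,ABN} for the Boltzmann and Landau equations concern weak shocks.

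\begin{definition}\label{def}
Let $(\rho_\pm,u_\pm,T_\pm)$ be two distinct points of $(0,\infty)^3$. A radiative shock connecting them is a distributional solution of \eqref{euler}--\eqref{transfer} such that:
\begin{itemize}
\item $(\rho,u,T)$ stays in a compact subset of $(0,\infty)^3$, is right-continuous with left limits, and tends to $(\rho_\pm,u_\pm,T_\pm)$ as $x\to\pm\infty$;
\item all jumps are compressive, that is, $u(x^-)\ge u(x^+)$ for every $x$;
\item $0\le I\le B_\nu(\theta)$ for some constant $\theta$.
\end{itemize}
\end{definition}

Given the left state, we set
\begin{gather*}
m=\rho_-u_-,\qquad U=u_-+\frac{T_-}{u_-},\qquad M=\frac{u_-}{\sqrt{\gamma T_-}},\\
k=\frac{m(\gamma+1)}{2(\gamma-1)},\qquad u_*=\frac{\gamma U}{\gamma+1},\qquad q_*=-k(u_--u_*)^2 .
\end{gather*}
Integrating \eqref{euler} from $-\infty$, with $q(-\infty)=0$, gives
\begin{equation}\label{reduced}
\rho=\frac mu,\qquad T=\Theta(u):=u(U-u),\qquad q=g(u):=q_*+k(u-u_*)^2 .
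\end{equation}
The flow is supersonic ($u^2>\gamma T$) exactly where $u>u_*$. Our first theorem settles the question of existence.

\begin{theo}[Existence of radiative shocks]\label{thm:ex}
Assume \eqref{H}, and let the end states satisfy
\begin{subequations}\label{cond}
\begin{align}
&u_+=2u_*-u_-,\qquad \rho_+=m/u_+,\qquad T_+=\Theta(u_+),\label{RH}\\
&M>1.\label{Lax}
\end{align}
\end{subequations}
Then they are connected by a radiative shock, along which $T\ge T_-$.
\end{theo}

\begin{remark}
Condition \eqref{RH} is the Rankine--Hugoniot relation and \eqref{Lax} is the Lax condition. Both are necessary, by Lemma \ref{lem:nec}. They imply the Oleinik inequality $g<0$ on $(u_+,u_-)$.
\end{remark}

The proof follows a scheme devised by Dalibard and Kang \cite{DK} for viscous scalar conservation laws with periodic flux, another setting where ODE methods are unavailable. One solves the problem on a bounded domain, where the integration constant is unknown but has a sign imposed by the boundary condition. One then normalizes the solution so that its limit cannot be an end state. The Oleinik inequality gives the limiting constant the opposite sign, and so identifies it.

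The argument of \cite{DK} rests on a comparison principle, which is lacking here because $\Theta$ is not monotone. We replace the monotonicity of the solution by that of the total entropy flux. We also leave the downstream boundary value free and use it to enforce the normalization, much as the wave speed is used in \cite{BNS}.

\begin{theo}[Uniqueness in a grey medium]\label{thm:uniq}
Assume \eqref{cond}, and let the medium be grey. Then the radiative shock is unique up to translation. After a translation, it is continuous on $\RR\setminus\{0\}$ and
\begin{equation}\label{shape}
u_*<u<u_-\quad\text{for }x<0,\qquad u_+<u<u_*\quad\text{for }x>0 .
\end{equation}
Moreover, $\sup T>T_+$ if and only if $\gamma(3-\gamma)M^2>3\gamma-1$.
\end{theo}

Zel'dovich showed, in the diffusion approximation, that the gas entering the jump is never hotter than the final state: $T(0^-)\le T_+$ (see \cite{Ze} and \cite[Chapter VII]{ZR}). For the transfer equation this bound is false.

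\begin{theo}[Preheating in strong shocks]\label{thm:strong}
Let the medium be grey, with $\sigma=0$. Fix $\gamma\in(1,2)$ and $M_0>1$ with $\gamma(2-\gamma)M_0^2>2\gamma-1$, and set
\[
N=\frac{\Lambda U^6}{m},\qquad F=\frac12\,mU(U-2u_+).
\]
There are constants $N_0$ and $C$, depending only on $\gamma$ and $M_0$, with the following property. If $M\ge M_0$ and $N\ge N_0$, then $F>0$, the shock of Theorem \ref{thm:uniq} jumps at $x=0$, and
\begin{equation}\label{hot}
\Big|\Lambda T(0^-)^4-\Lambda T_+^4-\frac F2\log N\Big|\le CF .
\end{equation}
In particular, for fixed $\rho_-$ and $T_-$, we have $T(0^-)>T_+$ whenever $u_-$ is large enough.
\end{theo}

\begin{remark}
$\bullet$ The overshoot $\sup T>T_+$ is the Zel'dovich spike. For \eqref{diffusion} it is studied in \cite{CGLL,Ma}.

$\bullet$ The logarithm in \eqref{hot} comes from rays almost parallel to the front, which travel a long way inside the thin hot spike. This mechanism was identified formally by Drake \cite{Dr} and by McClarren and Drake \cite{MD}; see also \cite{FML}. Theorem \ref{thm:strong} establishes it for the actual profile.

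$\bullet$ We do not address uniqueness in non-grey media, dynamical stability, or models with radiation pressure.
\end{remark}

Assumption \eqref{H} holds whenever $\kappa$ is bounded in $\nu$, locally uniformly in $(\rho,T)$, so absorption edges and lines are allowed. It also holds for Kramers' opacity $\kappa=\kappa_0\rho^2T^{-1/2}\nu^{-3}(1-e^{-\nu/T})$, which is bounded neither above nor away from zero. Thomson scattering corresponds to $\sigma=\sigma_0\rho$ and $p=\frac38(3-\mu^2-\mu'^2+3\mu^2\mu'^2)$.

Theorem \ref{thm:ex} is proved in section \ref{sec:ex}. Section \ref{sec:prop} contains the necessity of \eqref{cond} and the proof of Theorem \ref{thm:uniq}, and section \ref{sec:strong} the proof of Theorem \ref{thm:strong}. The Appendix derives a formula for grey transfer.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We begin with three lemmas that do not use \eqref{cond}. Up to a constant, the entropy flux of the gas is
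\[
\eta(u)=-\int_{u_*}^u\frac{g'(v)}{\Theta(v)}\,dv,\qquad 0<u<U .
\]
Since $u_*>U/2$, for $a>0$ with $u_*\pm a\in(0,U)$ we have
\begin{equation}\label{conj}
\begin{gathered}
\Theta(u_*-a)>\Theta(u_*+a),\\
\eta(u_*-a)-\eta(u_*+a)=\int_0^a2kr\Big(\frac1{\Theta(u_*+r)}-\frac1{\Theta(u_*-r)}\Big)dr>0 .
\end{gathered}
\end{equation}
Let $K\subset(0,U)$ be a compact interval, and put $\theta_0=\min_K\Theta$ and $\theta_1=U^2/4$. With a measurable function $u:\RR\to K$ we always associate $\rho=m/u$ and $T=\Theta(u)$.

\begin{lemma}\label{lem:tr}
For each $\nu$, equation \eqref{transfer} has a unique bounded solution $I=I[u]$. Let $q=q[u]$ be its flux.
\begin{enumerate}
\item[(a)] We have $B_\nu(\theta_0)\le I\le B_\nu(\theta_1)$ and
\begin{equation}\label{qprime}
q'=\int_0^\infty\kappa\,\big(B_\nu(T)-\mean I\big)\,d\nu .
\end{equation}
There is $L>0$, independent of $u$, such that $|q|\le L$ and $|q'|\le L$.
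\item[(b)] If $u_n\to u$ a.e., then $I[u_n]\to I[u]$ pointwise for $\mu\neq0$, and $q[u_n]\to q[u]$ locally uniformly.
\item[(c)] Suppose that $u_-\in K$ and $\theta_0=T_-$. Then $q'\le0$ a.e. on $\{T=T_-\}$. If $u=u_-$ on $(a,\infty)$, then $q(a)\ge0$. If $u=u_-$ on $(-\infty,a)$, then $q(a)\le0$, with equality only if $T=T_-$ a.e. on $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu$. The function $\chi=\kappa+\sigma$ lies between two positive constants, and $\sigma/\chi\le\vartheta<1$, uniformly in $u$. The bounded solutions of \eqref{transfer} are those of
\begin{equation}\label{duhamel}
I(x,\mu)=\int_0^\infty e^{-\int_0^t\chi(x-\mu r)\,dr}\,\big(\kappa B_\nu(T)+\sigma\mathcal SI\big)(x-\mu t,\mu)\,dt .
\end{equation}
The right side is an order preserving $\vartheta$-contraction for the supremum norm, and it preserves the bounds on $I$ in (a). Iteration from $B_\nu(\theta_0)$ therefore yields the solution, which is measurable in $\nu$. Averaging \eqref{transfer} gives \eqref{qprime}, because $\mean{\mathcal SI}=\mean I$. Assumption \eqref{H} then provides $L$.

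In (b), each iterate converges pointwise by dominated convergence, and the iteration converges at a rate independent of $n$. Hence $I[u_n]\to I[u]$, and the convergence of $q[u_n]$ follows from (a).

The first claim of (c) follows from \eqref{qprime} and $I\ge B_\nu(T_-)$. Let $u=u_-$ on $(-\infty,a)$. Applying (b) to translates of $u$ gives $q(-\infty)=0$, so that $q(a)=\int_{-\infty}^aq'\le0$. If $T>T_-$ on a set of positive measure, then \eqref{duhamel} shows that $I>B_\nu(T_-)$ for all $x<a$, $\mu<0$ and $\nu$. In that case $q(a)<0$. The case of $(a,\infty)$ is symmetric.
\end{proof}

We call $u$ \emph{admissible} on an open interval $\Omega$ if it is right-continuous with left limits, it jumps only downwards, and $w=g(u)$ is continuous. We have $|u-u_*|=\sqrt{(w-q_*)/k}$. Hence, when $w$ is continuous, and apart from the choice of values at the jumps, admissibility means that
\begin{equation}\label{sign}
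\sgn(u-u_*)\ \text{is nonincreasing on each component of }\{w>q_*\}.
\end{equation}
For $\alpha\in\RR$, an \emph{$\alpha$-solution on $\Omega$} is a measurable function $u:\RR\to K$ which is admissible on $\Omega$ and satisfies
\[
g(u)=q[u]+\alpha\quad\text{on }\Omega .
\]

\begin{lemma}\label{lem:comp}
Suppose that $g(u_n)\to w$ in $L^1_{loc}(\Omega)$, with $w$ continuous. Suppose also that on each compact interval in $\{w>q_*\}$, the function $\sgn(u_n-u_*)$ is nonincreasing for large $n$. Then a subsequence converges a.e. on $\Omega$ to an admissible function $u$ with $g(u)=w$.

In particular, let $u_n$ be $\alpha_n$-solutions on intervals whose endpoints tend to those of $\Omega$, and suppose that $u_n$ converges a.e. outside $\Omega$. Then along a subsequence, $\alpha_n\to\alpha$ and $u_n$ converges a.e. to an $\alpha$-solution on $\Omega$.
\end{lemma}

\begin{proof}
Along a subsequence, $|u_n-u_*|\to\sqrt{(w-q_*)/k}$ a.e. By Helly's theorem and a diagonal extraction, the signs converge on $\{w>q_*\}$, and the limit satisfies \eqref{sign}. In the second statement, the constants $\alpha_n$ are bounded and the functions $g(u_n)$ are bounded and $L$-Lipschitz. So a subsequence of $g(u_n)$ converges locally uniformly, and the first statement applies. Lemma \ref{lem:tr}(b) gives the equation for the limit.
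\end{proof}

Let $B_\nu^{-1}$ be the inverse of $T\mapsto B_\nu(T)$. The entropy flux of gas and radiation together is
\[
\Psi=\eta(u)+\int_0^\infty\mean{\mu\,s_\nu(I)}d\nu,\qquad
s_\nu(I)=\int_{B_\nu(\theta_0)}^I\frac{dz}{B_\nu^{-1}(z)} .
\]
It is bounded, since $0\le s_\nu(I)\le B_\nu(\theta_1)/\theta_0$. It equals $\eta(c)$ when $u$ is a constant $c$.

\begin{lemma}\label{lem:ent}
Let $u$ be an $\alpha$-solution on $\Omega$.
\begin{enumerate}
\item[(a)] $\Psi$ is nondecreasing on $\Omega$. If $\Omega=\RR$ and $\Psi$ is constant, then $u$ is constant.
\item[(b)] At each infinite end of $\Omega$, the function $u$ has a limit $c$. It satisfies $g(c)=\alpha$, and $\Psi\to\eta(c)$ at that end.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\delta>0$, define $\eta_\delta$ like $\eta$, with the factor $\mathbf 1_{|v-u_*|>\delta}$ in the integrand. Then $\eta_\delta(u)$ vanishes near each point where $u=u_*$. On a component of $\{g(u)>q_*\}$, the function $u$ has at most one jump. On each side of it, $\eta_\delta(u)$ is a Lipschitz function of $q$, with $x$-derivative $-\mathbf 1_{|u-u_*|>\delta}\,q'/T$. At the jump it does not decrease, by the computation in \eqref{conj}. Since $q'=0$ a.e. on $\{u=u_*\}$, letting $\delta\to0$ gives
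\[
\eta(u)'\ge-q'/T\quad\text{in }\mathcal D'(\Omega).
\]
Next, multiply \eqref{transfer} by $\varphi(I)$, where $\varphi=1/B_\nu^{-1}$ is decreasing, and average in $\mu$. By the symmetry of $p$,
\[
\mean{(\mathcal SI-I)\varphi(I)}=\frac18\iint p\,\big(I(\mu')-I(\mu)\big)\big(\varphi(I(\mu))-\varphi(I(\mu'))\big)\,d\mu\,d\mu'\ge0 .
\]
We drop this term, integrate in $\nu$ and use \eqref{qprime}. This yields
\[
\Psi'\ge\int_0^\infty\kappa\mean{\big(B_\nu(T)-I\big)\Big(\frac1{B_\nu^{-1}(I)}-\frac1T\Big)}d\nu\ge0 .
\]
If $\Psi$ is constant on $\RR$, then $I=B_\nu(T)$ a.e. Hence $q=0$, and \eqref{transfer} gives $\partial_xI=0$. Thus both $g(u)$ and $\Theta(u)$ are constant, and so is $u$ by \eqref{conj}.

(b) Let $x_n$ tend to the end in question, and let $\Psi_\infty$ be the limit of $\Psi$ there. By Lemma \ref{lem:comp}, a subsequence of $u(\cdot+x_n)$ converges a.e. to an $\alpha$-solution on $\RR$. Its entropy flux is the constant $\Psi_\infty$, by Lemma \ref{lem:tr}(b). So it is a constant $c$ with $g(c)=\alpha$ and $\eta(c)=\Psi_\infty$. By \eqref{conj}, these two relations determine $c$, independently of $(x_n)$. It follows that $q\to0$ and $|u-u_*|\to|c-u_*|$ at this end. If $c\ne u_*$, then \eqref{sign} shows that $\sgn(u-u_*)$ is eventually constant. In either case $u\to c$.
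\end{proof}

\subsection{Construction of approximate solutions}

For the rest of this section we assume \eqref{cond} and take
\[
K=[\underline u,u_-],\qquad \underline u=U-u_->0 .
\]
Then $\Theta=T_-$ at both ends of $K$ and $\Theta>T_-$ inside, so Lemma \ref{lem:tr}(c) applies. Since $T_+>T_-$ by \eqref{conj}, we have $\underline u<u_+<u_*<u_-$. In particular $g(\underline u)=\max_Kg>0$.

Let $R\ge1$. For a real function $v$ on $[-R,R]$, let $\hat v$ be its pointwise projection onto $K$, extended by $u_-$ outside $[-R,R]$. We look for $u\in C^1([-R,R])$ and $\alpha\in\RR$ such that
\begin{equation}\label{approx}
\eps u'=g(u)-w,\qquad w=q[\hat u]+\alpha,\qquad u(-R)=u_-,\qquad \min_{[-R,0]}u=u_* .
\end{equation}
The last condition is the normalization. We fix $\lambda_0<\underline u$ with $g(\lambda_0)\ge2L+1$.

\begin{lemma}\label{lem:approx}
If $0<\eps<1/(u_--u_*)$, then \eqref{approx} has a solution with $\lambda_0<u\le u_-$.
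\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $\RR$ onto $[\lambda_0,u_-]$. Given $(v,\lambda)$ in $C([-R,R])\times[\lambda_0,u_-]$, there is a unique pair $(u,\alpha)$ such that
\[
\eps u'=g(\Pi v)-q[\hat v]-\alpha,\qquad u(-R)=u_-,\qquad u(R)=\lambda .
\]
By Lemma \ref{lem:tr}, the map
\[
(v,\lambda)\longmapsto\Big(u,\ \Pi\big(\lambda+u_*-\min_{[-R,0]}v\big)\Big)
\]
is continuous, and its range is bounded in $C^1([-R,R])\times\RR$. Schauder's theorem gives a fixed point $(u,\lambda)$. Set $q=q[\hat u]$, $w=q+\alpha$ and $u_{\min}=\min_{[-R,0]}u$. Then $\eps u'=g(\Pi u)-w$, and
\begin{equation}\label{alt}
u_{\min}<u_*\ \Longrightarrow\ \lambda=u_-,\qquad\quad u_{\min}>u_*\ \Longrightarrow\ \lambda=\lambda_0 .
\end{equation}

On a component of $\{u>u_-\}$, the function $\eps u'=-w$ is nondecreasing, by Lemma \ref{lem:tr}(c). So $u$ is convex there and equals $u_-$ at both endpoints, which is impossible. Thus $u\le u_-$.

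Suppose that $u_{\min}<u_*$. Then $u(\pm R)=u_-$, so $u'(-R)\le0\le u'(R)$. This gives $w(-R)\ge0\ge w(R)$, hence $q(-R)\ge q(R)$. But $\Theta(\hat u)>T_-$ near a point where $u=u_*$, and Lemma \ref{lem:tr}(c) gives $q(-R)<0\le q(R)$. This contradiction shows that $u_{\min}\ge u_*$. In particular $g(u)\le0$ on $[-R,0]$.

Suppose that $u$ takes the value $\lambda_0$. At the first such point $u'\le0$, so $w\ge g(\lambda_0)$ there. Since the oscillation of $w$ is at most $2L$, we get $w\ge1$ everywhere. Then $\eps u'\le-1$ on $[-R,0]$, so $u_--u_*\ge R/\eps$, contrary to the choice of $\eps$. Hence $u>\lambda_0$. It follows that $\Pi u=u$ and $\lambda>\lambda_0$, and \eqref{alt} gives $u_{\min}=u_*$.
\end{proof}

\subsection{Properties of approximate solutions}

We now remove the artificial viscosity, keeping $R$ fixed. Set
\[
u_1=\frac{u_*+u_-}2,\qquad \ell=\min\Big(\frac12,\ \frac{g(u_1)-q_*}{3L}\Big).
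\]

\begin{lemma}\label{lem:UR}
For each $R\ge1$, there are $\alpha_R\in\RR$ and an $\alpha_R$-solution $u_R:\RR\to K$ on $(-R,R)$, equal to $u_-$ outside this interval, with the following properties.
\begin{enumerate}
\item Integration constant: $\alpha_R=-q[u_R](-R)\ge0$.
\item Upstream bound: $u_R\ge u_*$ on $(-R,0)$.
\item Normalization: $u_R\le u_1$ on $(x_R,x_R+\ell)$, for some $x_R\in[-R,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_\eps$ and $w_\eps$ be given by Lemma \ref{lem:approx}, with $\eps<1$ small.

$\bullet$ \textit{The value of $w_\eps$ at $-R$.} We have $w_\eps(-R)=-\eps u_\eps'(-R)\ge0$. On $[-R,-R+\sqrt\eps]$, the inequality $g(u_\eps)\le0$ gives $\eps u_\eps'\le-w_\eps(-R)+L\sqrt\eps$. Integrating over this interval, we find
\[
0\le w_\eps(-R)\le(L+u_--u_*)\sqrt\eps .
\]
So along a subsequence, $w_\eps$ converges uniformly to an $L$-Lipschitz function $w$ with $w(-R)=0$.

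$\bullet$ \textit{Convergence.} Multiplying \eqref{approx} by $u_\eps'$ gives
\[
\eps\int_{-R}^R|u_\eps'|^2=\int_{u_-}^{u_\eps(R)}g-\big[w_\eps u_\eps\big]_{-R}^R+\int_{-R}^Rw_\eps'u_\eps\le C_R .
\]
Hence $\eps u_\eps'\to0$ and $g(u_\eps)\to w$ in $L^2(-R,R)$. Consider a compact interval in $\{w>q_*\}$. For small $\eps$, we have $u_\eps'<0$ at each point of it where $u_\eps=u_*$, so $\sgn(u_\eps-u_*)$ is nonincreasing there. By Lemmas \ref{lem:comp} and \ref{lem:tr}(b), a subsequence converges a.e. to an admissible function $u\le u_-$ with
\[
g(u)=w=q[\hat u]+\alpha_R
\]
for some constant $\alpha_R$.

$\bullet$ \textit{Removal of the truncation.} On the open set $\{w>g(\underline u)\}$ we have $u<\underline u$. Therefore $\Theta(\hat u)=T_-$ and $w'\le0$ a.e. on this set. Since $w(-R)=0<g(\underline u)$, the set is empty, and $u$ takes its values in $K$. So $u_R:=\hat u$ is an $\alpha_R$-solution. Property (1) follows from $w(-R)=0$ and Lemma \ref{lem:tr}(c), and (2) is inherited from $u_\eps$.

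$\bullet$ \textit{Normalization.} Choose $x_\eps\in[-R,0]$ with $u_\eps(x_\eps)=u_*$. Suppose that $u_\eps(z)=u_1$ for some $z\in(x_\eps,x_\eps+\ell]$, and let $y$ be the last point before $z$ where $u_\eps=u_*$. Then $u_\eps'(y)\ge0$, so $w_\eps(y)\le q_*$. On the interval $[z,z+\ell]\subset[-R,R]$ we therefore have
\[
w_\eps\le q_*+2L\ell\le g(u_1)-L\ell .
\]
As $g$ increases on $[u_1,\infty)$, it follows that $u_\eps\ge u_1$ and $\eps u_\eps'\ge L\ell$ on this whole interval. For small $\eps$ this contradicts $u_\eps\le u_-$. Hence $u_\eps<u_1$ on $[x_\eps,x_\eps+\ell]$, and (3) holds with $x_R$ a limit point of $x_\eps$.
\end{proof}

\subsection{The limit $R\to\infty$}$ $

$\rhd$ \textit{First step: Recentering.}
By Lemma \ref{lem:comp}, there is a sequence $R\to\infty$ along which
\[
\alpha_R\to\bar\alpha\ge0,\qquad -R-x_R\to x_-\in[-\infty,0],\qquad -x_R\to x_+\in[0,+\infty],
\]
and $u_R(\cdot+x_R)$ converges a.e. to an $\bar\alpha$-solution $V$ on $(x_-,+\infty)$. At least one of $x_\pm$ is infinite. Lemma \ref{lem:UR} gives
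\begin{equation}\label{V}
V=u_-\ \text{on }(-\infty,x_-),\qquad V\ge u_*\ \text{on }(x_-,x_+),\qquad V\le u_1\ \text{on }(0,\ell).
\end{equation}
If $x_-$ is finite, it also gives $q[V](x_-)=-\bar\alpha$.

\smallskip
$\rhd$ \textit{Second step: The integration constant vanishes.}
At any infinite end of $(x_-,x_+)$, Lemma \ref{lem:ent} shows that $V$ has a limit $c\in[u_*,u_-]$, with $g(c)=\bar\alpha\ge0$. Since $g<0$ on $(u_+,u_-)$, we conclude that $c=u_-$ and $\bar\alpha=0$.

\smallskip
$\rhd$ \textit{Third step: The boundary goes to infinity.}
Suppose that $x_-$ is finite. Then $x_+=+\infty$, so $u_*\le V\le u_1$ on $(0,\ell)$, and $\Theta(V)>T_-$ there. Lemma \ref{lem:tr}(c) gives $q[V](x_-)<0$, which contradicts $\bar\alpha=0$. Hence $x_-=-\infty$. So $V$ is a $0$-solution on $\RR$, and $V(-\infty)=u_-$ by the second step.

\smallskip
$\rhd$ \textit{Fourth step: The downstream state.}
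By Lemma \ref{lem:ent}, the limit $V(+\infty)$ exists and is a zero of $g$. If it were $u_-$, the monotone function $\Psi$ would have the same limit at both ends. Then $V\equiv u_-$, which \eqref{V} forbids. Therefore $V(+\infty)=u_+$, and $(m/V,\,V,\,\Theta(V),\,I[V])$ is a radiative shock. It satisfies $T\ge T_-$ because $V$ takes its values in $K$. This proves Theorem \ref{thm:ex}. \qed

\section{Properties of radiative shocks}\label{sec:prop}

\begin{lemma}\label{lem:nec}
Assume \eqref{H}. Every radiative shock satisfies \eqref{reduced}, and $I\to B_\nu(T_\pm)$ as $x\to\pm\infty$. Its end states satisfy \eqref{cond}.
\end{lemma}

\begin{proof}
The first two equations of \eqref{euler} give $\rho=m/u$ and $T=\Theta(u)$. So $u$ stays in a compact interval $K\subset(0,U)$, and $I=I[u]$ a.e. Lemma \ref{lem:tr}(b), applied to translates, gives the limits of $I$ and shows that $q(\pm\infty)=0$. Thus $g(u)=q$, and $u_\pm$ are the two zeros of $g$. This is \eqref{RH}. Finally, Lemma \ref{lem:ent} gives $\eta(u_-)\le\eta(u_+)$, so $u_->u_*$ by \eqref{conj}.
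\end{proof}

From now on the medium is grey. Given a radiative shock, we take the optical depth $\tau=\int_0^x(\kappa+\sigma)$ as the independent variable, and primes denote $\tau$-derivatives. This change of variable is bi-Lipschitz. Set
\[
\bar I=\int_0^\infty I\,d\nu,\qquad J=\mean{\bar I},\qquad P=\mean{\mu^2\bar I},\qquad B=\Lambda T^4,\qquad\omega=\frac\kappa{\kappa+\sigma}.
\]
Both $B$ and $\omega$ are positive continuous functions of $u$. Equation \eqref{transfer} gives $\mu\bar I'+\bar I=\Sigma$, where $\Sigma=\omega B+(1-\omega)J$. Its first two moments and Lemma \ref{lem:app} yield
\begin{equation}\label{grey}
q'=\omega\,(B-J),\qquad P'=-q,\qquad J=3P+\Gamma*q' .
\end{equation}
The kernel $\Gamma$ is described in the Appendix. The diffusion approximation consists in omitting it. Since $\Gamma$ is even and decreases on $(0,\infty)$,
\[
\|\Gamma(\cdot+t)-\Gamma\|_{L^1}=2\int_{|y|<|t|/2}\Gamma\le C|t|^{1/2}.
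\]
Therefore $J$ is H\"older continuous with exponent $1/2$.

\begin{lemma}\label{lem:ext}
Suppose that $q$ has a global maximum or minimum at $\tau_0$, and that $u$ is continuous at $\tau_0$. Then $J(\tau_0)=B(\tau_0)$, and $J$ is differentiable at $\tau_0$ with
\[
J'(\tau_0)=-3q(\tau_0)+\int_{\RR\setminus\{0\}}\Gamma''(y)\,\big(q(\tau_0+y)-q(\tau_0)\big)\,dy .
\]
\end{lemma}

\begin{proof}
We may take $\tau_0=0$. The function $q'=\omega(B-J)$ is continuous at $0$, so it vanishes there. If $u(0)=u_*$, then $g(u)=q$ gives $|u(y)-u(0)|\le C|y|^{1/2}$. Otherwise $u$ is Lipschitz near $0$. In both cases $|q'(y)|\le C|y|^{1/2}$ and $|q(y)-q(0)|\le C|y|^{3/2}$.

The difference quotient of $\Gamma*q'$ at $0$ is
\[
\int_\RR\frac{\Gamma(y-t)-\Gamma(y)}t\,q'(y)\,dy .
\]
By \eqref{Gamma}, the region $|y|\le2|t|$ contributes $O(|t|^{1/2}\log(1/|t|))$. Elsewhere the integrand is bounded by $C|y|^{-1/2}e^{-|y|/2}$. So the quotient tends to $-\int\Gamma'q'$ as $t\to0$. We integrate by parts on $\{|y|>\delta\}$. The boundary terms are $O(\delta^{1/2})$, and the formula follows as $\delta\to0$.
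\end{proof}

\begin{proposition}\label{prop:shape}
In a grey medium, every radiative shock satisfies $q<0$. After a translation, it is continuous outside $0$ and satisfies \eqref{shape}.
\end{proposition}

\begin{proof}
$\bullet$ \textit{Sign of $q$.} The flux $q$ tends to $0$ at $\pm\infty$. It is not identically zero, for otherwise \eqref{grey} would make $B$ constant, whereas $T_+>T_-$. Suppose that $q\ge0$ somewhere. Then $q$ attains a global maximum $q(\tau_0)\ge0$.

If $u$ jumps at $\tau_0$, then $q'(\tau_0^-)\ge0\ge q'(\tau_0^+)$. This gives $B(\tau_0^-)\ge J(\tau_0)\ge B(\tau_0^+)$, contrary to \eqref{conj}. If $u$ is continuous at $\tau_0$, then $B$ is a smooth function of $q$ nearby, because $q(\tau_0)>q_*$. So $B'(\tau_0)=0$, while Lemma \ref{lem:ext} gives $J(\tau_0)=B(\tau_0)$ and $J'(\tau_0)<0$. Then $q'>0$ just to the right of $\tau_0$, which is again impossible. Hence $q<0$, that is, $u_+<u<u_-$.

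$\bullet$ \textit{Sonic points.} Suppose that $u(\tau_0)=u_*$, and let $B_*=\Lambda\Theta(u_*)^4$. Then $u$ is continuous at $\tau_0$, and $q(\tau_0)=q_*$ is a global minimum. By Lemma \ref{lem:ext}, $J(\tau_0)=B_*$ and $J'(\tau_0)\ge-3q_*>0$. Choose $\delta>0$ so that $u>U/2$ on $(\tau_0-\delta,\tau_0+\delta)$ and
\[
J<B_*\ \text{on }(\tau_0-\delta,\tau_0),\qquad J>B_*\ \text{on }(\tau_0,\tau_0+\delta).
\]
These two intervals contain no point where $u=u_*$, since $J=B_*$ at such points. By \eqref{sign}, $\sgn(u-u_*)$ is nonincreasing on each of them. Recall that $\Theta$ decreases on $(U/2,U)$.

If $u(\tau_1)>u_*$ with $\tau_1$ in the right interval, then $B<B_*<J$ on $(\tau_0,\tau_1)$. If $u(\tau_1)<u_*$ with $\tau_1$ in the left interval, then $B>B_*>J$ on $(\tau_1,\tau_0)$. In both cases \eqref{grey} gives $q(\tau_1)<q_*$, which is absurd. So $u>u_*$ on the left interval and $u<u_*$ on the right one.

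Together with \eqref{sign}, this shows that $\sgn(u-u_*)$ is nonincreasing near every point, hence on $\RR$, and that it vanishes at most once. Since $u_+<u_*<u_-$, it changes sign at exactly one point, and $u$ is continuous elsewhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}

Take two radiative shocks with the same end states, translated as in Proposition \ref{prop:shape}. We write each one as a function of its own optical depth, and mark the second with a tilde. The function $W=P-\tilde P$ belongs to $W^{2,\infty}(\RR)$, and it tends to $0$ at $\pm\infty$ by Lemma \ref{lem:nec}. The kernels $e_s$ of the Appendix satisfy $-e_s*W''=s^{-2}(W-e_s*W)$. Hence \eqref{grey} gives
\[
J-\tilde J=3W+\int_0^1\frac{G(s)}{s^2}\,(W-e_s*W)\,ds .
\]
Suppose that $W$ has a positive global maximum at $\tau_0$. Each $e_s$ is a probability density, so $(J-\tilde J)(\tau_0)>0$. Moreover, $W'(\tau_0)=0$ means that $q(\tau_0)=\tilde q(\tau_0)$. Both shocks lie on the same branch of $g$ just to the right of $\tau_0$, so $u(\tau_0^+)=\tilde u(\tau_0^+)$. By \eqref{grey},
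\[
W''(\tau_0^+)=\omega(\tau_0^+)\,(J-\tilde J)(\tau_0)>0,
\]
which cannot happen at a maximum. Thus $W\le0$, and $W=0$ by symmetry. It follows that $q=\tilde q$ and $u=\tilde u$ as functions of $\tau$. Since $dx/d\tau$ is a function of $u$, the two shocks also coincide as functions of $x$.

Finally,
\begin{equation}\label{TT}
T-T_+=(u-u_+)(U-u_+-u).
\end{equation}
We have $u>u_+$ everywhere and $u(+\infty)=u_+$. So $T>T_+$ somewhere if and only if $u_+<U/2$. Using \eqref{RH} and $u_-/U=\gamma M^2/(1+\gamma M^2)$, this reads $\gamma(3-\gamma)M^2>3\gamma-1$. \qed

\section{Preheating in strong shocks}\label{sec:strong}

We now prove Theorem \ref{thm:strong}. Here $\omega=1$. We divide $u$ by $U$, $T$ by $U^2$, and $q,J,P,B,F$ by $mU^2$. The relations \eqref{reduced} and \eqref{grey} then hold with $m=U=1$ and $\Lambda=N$. Below, $N$ is large, and all constants depend only on $\gamma$ and $M_0$.

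Let $u_i=1-u_+$ be the second velocity at which $\Theta=T_+$. Since $M\ge M_0$,
\[
u_i-u_*=u_--\frac{2\gamma-1}{\gamma+1}\ge c>0 .
\]
We also have $u_--u_i=\frac{\gamma-1}{\gamma+1}<u_+$. Consequently
\[
u_*-u_+\ge c,\qquad T_+=u_+u_i\ge c,\qquad -g(u_i)=\tfrac12(u_i-u_+)=F\in[c,\tfrac12].
\]
Set $B_+=NT_+^4$ and
\[
b=B-B_+,\qquad j=J-B_+,\qquad Q=B_+-3P,\qquad z=q+F .
\]
Since $Q'=3q<0$ and $Q(+\infty)=0$, the function $Q$ is positive and decreasing. Equations \eqref{grey} become
\begin{equation}\label{bj}
q'=b-j,\qquad j=-Q+\Gamma*q' .
\end{equation}
We have $|q|=k(u-u_+)(u_--u)$ and $z=k(u-u_i)(u+u_i-2u_*)$. With \eqref{shape} and \eqref{TT}, this gives
\begin{equation}\label{branches}
b\ge cN|q|\quad(\tau>0),\qquad\quad b=-Na(u)z,\quad|u-u_i|\le C|z|\quad(\tau<0),
\end{equation}
where
\[
a(u)=\frac{(u-u_+)(T^3+T^2T_++TT_+^2+T_+^3)}{k(u+u_i-2u_*)},\qquad T=\Theta(u).
\]
On $[u_*,u_-]$ we have $c\le a\le C$ and $|da/du|\le C$.

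\smallskip
$\rhd$ \textit{First step: A rough bound on $j$.}
We have $|q|\le C$, and $|q'|\le CN$ because $0\le J\le\sup B$. Let $\Gamma_N=\min(\Gamma,\Gamma(1/N))$. By \eqref{Gamma},
\begin{equation}\label{GN}
\|\Gamma-\Gamma_N\|_{L^1}\le\frac CN,\qquad\|\Gamma_N'\|_{L^1}\le C\log N,\qquad\|\Gamma_N'\|_{L^\infty}\le CN .
\end{equation}
Integrating \eqref{bj} over $(0,1)$, where $b\ge0$, gives
\[
Q(1)\le\int_0^1Q\le\big[q+\Gamma*q\big]_0^1\le C .
\]
Since $-C\le Q'<0$, we get $Q\le C$ on $[-2,\infty)$. Therefore
\begin{equation}\label{rough}
j=\Gamma_N'*q+O(1)=O(\log N)\quad\text{on }[-2,\infty).
\end{equation}

\smallskip
$\rhd$ \textit{Second step: The flux is close to a step function.}
By \eqref{bj}, \eqref{branches} and \eqref{rough}, we have $|q|'\le-cN|q|+C\log N$ on $(0,\infty)$, and $|z|'\le-cN|z|+C\log N$ on $(-2,0)$. Gronwall's lemma gives
\begin{equation}\label{step}
|q|\le Ce^{-cN\tau}+C\,\frac{\log N}N\quad\text{on }[0,\infty),\qquad |z|\le C\,\frac{\log N}N\quad\text{on }[-1,0].
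\end{equation}
In particular $u(0^-)=u_i+O(N^{-1}\log N)>u_*$, so the shock jumps at $0$.

\smallskip
$\rhd$ \textit{Third step: The mean intensity near the jump.}
Write $q=-F\,\mathbf 1_{\tau<0}+r$. The convolution of $\Gamma_N'$ with the first term equals $F\Gamma_N$. For $|\tau|\le1/2$, the bounds \eqref{GN} and \eqref{step} give
\[
|\Gamma_N'*r|(\tau)\le\frac CN\|\Gamma_N'\|_{L^\infty}+C\,\frac{\log N}N\|\Gamma_N'\|_{L^1}+C\int_{|y|>1/2}|\Gamma'|\le C .
\]
By \eqref{rough} and \eqref{Gamma}, it follows that
\begin{equation}\label{jlog}
j(\tau)=\frac F2\big(\log N-\log(1+N|\tau|)\big)+O(1),\qquad|\tau|\le\tfrac12 .
\end{equation}

\smallskip
$\rhd$ \textit{Fourth step: The temperature ahead of the jump.}
Let $a_0=a(u_i)$. On $[-1/2,0)$, \eqref{branches} and \eqref{step} give
\[
b=-Na_0z+O(Nz^2)=-Na_0z+O(1).
\]
Thus $z'+Na_0z=-j+O(1)$ there. Solving this equation and using \eqref{jlog}, we obtain
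\[
b(0^-)=Na_0\int_{-1/2}^0e^{Na_0\tau}j(\tau)\,d\tau+O(1)=\frac F2\log N+O(1).
\]
Since $F\ge c$, this is \eqref{hot}. In the original units $N\ge\Lambda u_-^5/\rho_-$. So for fixed $\rho_-$ and $T_-$, both $M$ and $N$ tend to infinity with $u_-$, and the last assertion of Theorem \ref{thm:strong} follows. \qed

\appendix
\section{An exact correction to the diffusion approximation}

The kernel below is classical. It is the transient part of the plane-source solution in neutron transport \cite{CHP}, and we include its derivation for completeness. For $0<s<1$, let
\[
e_s(y)=\frac{e^{-|y|/s}}{2s},\qquad G(s)=\frac1{(1-s\artanh s)^2+\pi^2s^2/4},\qquad\Gamma=\int_0^1G(s)\,e_s\,ds .
\]

\begin{lemma}\label{lem:app}
The function $\Gamma$ is positive, even, integrable, and smooth outside $0$. It satisfies $\Gamma'<0<\Gamma''$ on $(0,\infty)$, and
\begin{equation}\label{Gamma}
|\Gamma'(y)|\le C\,\frac{e^{-|y|}}{|y|}\quad(y\ne0),\qquad\Gamma(y)=\frac12\log\frac1{|y|}+O(1)\quad(0<|y|\le1).
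\end{equation}
If $\Sigma\in L^\infty(\RR)$ and $\bar I$ is the bounded solution of $\mu\bar I'+\bar I=\Sigma$, then
\[
\mean{\bar I}=3\mean{\mu^2\bar I}+\Gamma*\big(\Sigma-\mean{\bar I}\big).
\]
\end{lemma}

\begin{proof}
The function $G$ is positive and bounded, and $G(s)=1+O(s^2)$. The properties of $\Gamma$ follow from this and from the identities
\[
\int_0^1e_s(y)\,\frac{ds}s=\frac{e^{-|y|}}{2|y|},\qquad\int_0^1e_s(y)\,ds=\frac12\int_{|y|}^\infty\frac{e^{-t}}t\,dt .
\]

For $\zeta\in\mathbb C\setminus(-\infty,-1]$, put
\[
\phi(\zeta)=\int_0^1\frac{\mu^2\,d\mu}{1+\zeta\mu^2},\qquad\text{so that}\quad\zeta\phi(\zeta)=1-\frac{\arctan\sqrt\zeta}{\sqrt\zeta}.
\]
The function $\phi$ has no zero, since it is positive on $(-1,\infty)$ and is not real off the real axis. As $\phi(0)=1/3$, the function
\[
H(\zeta)=\frac1{\zeta\phi(\zeta)}-\frac3\zeta-1
\]
is holomorphic in the cut plane. It tends to $0$ at infinity and is bounded near $-1$. At $\zeta=-s^{-2}\pm i0$ we have $\zeta\phi=1-s\artanh s\pm i\pi s/2$, hence $\operatorname{Im}H=\mp\pi sG(s)/2$. Cauchy's formula gives
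\[
H(\zeta)=\frac1\pi\int_{-\infty}^{-1}\frac{\operatorname{Im}H(t+i0)}{t-\zeta}\,dt=\int_0^1\frac{G(s)}{1+\zeta s^2}\,ds .
\]
The Fourier transform of $e_s$ is $(1+s^2\xi^2)^{-1}$, so that of $\Gamma$ is $H(\xi^2)$.

For $\mu>0$ we have $\frac12(\bar I(\cdot,\mu)+\bar I(\cdot,-\mu))=e_\mu*\Sigma$. Therefore $\mean{\bar I}$, $\mean{\mu^2\bar I}$ and $\Sigma-\mean{\bar I}$ are convolutions of $\Sigma$ with finite measures. Their Fourier transforms are $1-\zeta\phi$, $\phi$ and $\zeta\phi$, evaluated at $\zeta=\xi^2$. The formula now follows from the identity $1-\zeta\phi=3\phi+H\zeta\phi$.
\end{proof}

\end{document}
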